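\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{High rate locally-correctable and locally-testable codes\\
from one parity check per line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopparty, Meir, Ron-Zewi and Saraf constructed explicit locally-correctable codes and locally-testable codes with rate arbitrarily close to~$1$, constant relative distance, and query complexity $\exp(O(\sqrt{\log n\log\log n}))$. Over large alphabets their codes approach the Singleton bound. We give a short and elementary proof of these results, including the bounds on running time, in which a single family of codes is both correctable and testable.

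The proof uses no multiplicity codes, no theorem on testing tensor products, and no constant-degree expanders. Its base code stores a polynomial at each point of a vector space. Along every line these polynomials, evaluated at the direction of the line, must sum to zero. Local correction is then immediate, an explicit list of codewords shows that the rate is high, and local testability is deduced from local correction.
\end{abstract}

\section{Introduction}

This paper concerns two tasks that some error-correcting codes let us perform after reading only a few symbols of a received word.
\begin{itemize}
\item In a \textsf{locally-correctable code (LCC)}~\cite{BFLS91,KT00}, any requested symbol of a codeword can be recovered, with good probability, from a corrupted copy.
\item In a \textsf{locally-testable code (LTC)}~\cite{RS96}, codewords can be told apart from words that are far from the code.
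\end{itemize}
In both cases the cost is the number of symbols read, known as the \textsf{query complexity}.

For codes of length $n$ with constant rate and relative distance, the best query complexity was for many years $n^{\beta}$, with $\beta>0$ an arbitrary constant. It was attained first by Reed-Muller codes, and later, with rate close to~$1$, by multiplicity codes~\cite{KSY14}, lifted codes~\cite{GKS13}, expander codes~\cite{HOW13} and tensor codes~\cite{Vid15}. Kopparty, Meir, Ron-Zewi and Saraf~\cite{KMRS15} brought it down to $\exp(O(\sqrt{\log n\log\log n}))$. For LTCs this has since been improved, eventually to a constant~\cite{DELLM22,PK22}, by more involved constructions. For LCCs it is still the best bound we know of.

We give a simpler proof of the results of~\cite{KMRS15}. The next two theorems contain Theorems 1.1--1.4 of that paper.\footnote{There the constant in the exponent is absorbed into the notation $\exp(\cdot)$; see the calculations in its Sections 3.2 and~4.2.}

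\begin{theorem}[Binary codes]\label{thm:binary}
Let $r\in(0,1)$. For some $\delta>0$ there is an explicit infinite family of binary linear codes whose member of length $n$
\begin{enumerate}
\item has rate at least $r$ and relative distance at least $\delta$, and
\item is both locally correctable from a $\delta/2$ fraction of errors and locally testable, with query complexity and running time $\exp(O(\sqrt{\log n\log\log n}))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Codes approaching the Singleton bound]\label{thm:singleton}
Let $r\in(0,1)$. There is an explicit infinite family of $\F_2$-linear codes whose member of length $n$
\begin{enumerate}
\item has rate at least $r$ and relative distance at least $1-r-o(1)$,
\item is both locally correctable from a $(1-r-o(1))/2$ fraction of errors and locally testable, with query complexity and running time $\exp(O(\sqrt{\log n\log\log n}))$, and
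\item has an alphabet of size at most $\exp(\exp(O(\sqrt{\log n\log\log n})))$.
\end{enumerate}
\end{theorem}

Apart from basic algebra and probability, we quote only two facts: Reed-Solomon codes can be decoded efficiently, and (for Theorem~\ref{thm:binary}) efficiently decodable good binary codes exist.

\paragraph*{The original proof.}
The plan of~\cite{KMRS15}, which we keep, is to take a code of rate $1-o(1)$ and sub-constant relative distance, and to amplify its distance by the method of Alon, Edmonds and Luby~\cite{AEL95,AL96}. Three substantial ingredients are imported to carry it out. The base LCC is a multiplicity code, with the distance bound and the noise-tolerant local corrector of~\cite{KSY14}. The base LTC is a different code, a tensor power, whose testability is a theorem of Viderman~\cite{Vid15} that builds on~\cite{BS06}. The amplifier is made from explicit constant-degree expanders.

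\paragraph*{Our observations.}
All three ingredients can be avoided. Our base code assigns to each point $x\in\F^m$ a polynomial $w(x,Y)$ of small degree in $Y=(Y_1,\dots,Y_m)$, subject to
\[
\sum_{t\in\F}w(x+ty,\,y)=0\qquad\text{for all }x,y\in\F^m .
\]
The line through $x$ in direction $y$ reveals $w(x,y)$, and a grid of directions reveals the whole polynomial $w(x,Y)$. The rate is high because directional derivatives of order between $m$ and $|\F|-1$ satisfy all these checks, and there are enough of them to span almost the entire space.

To obtain testability, we also require low degree on axis-parallel lines. The corrector commutes with translations, so on any \emph{fixed} axis-parallel line its output is a combination of the input on \emph{random} axis-parallel lines. This allows a short majority-vote argument in place of a theorem on tensor codes.

Finally, the amplifier can afford a graph of degree $|\F|^2$. A Cayley graph given by one formula is then good enough.

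\paragraph*{Related work.}
The closest earlier construction is due to Yankovitz~\cite{Yan25}. He defines a variant of multiplicity codes through the linear relations needed for decoding, bounds its rate on the dual side, and obtains locally decodable codes over large alphabets with polylogarithmically many queries. Our line check is a relation of this kind. The code that it defines may well coincide with his up to conventions on degrees, and we claim no novelty for it. Our contribution is the short proof of the rate, the derivation of testing from correction, and the complete proof that results.

Several other ideas are borrowed. With constant polynomials as symbols, the line check defines the lifted parity-check code of~\cite{GKS13}. Interpolating from a grid of directions comes from~\cite{KSY14}. The fact that derivatives integrate to zero along lines is classical in real integral geometry~\cite{Sha94}. Our base corrector tolerates errors only because each of its queries is uniform; such smooth decoders go back to~\cite{KT00}, and are used together with distance amplification in~\cite{CY21}. Majority voting as a way to analyze a test is from~\cite{BLR93,RS96}. The generators of our Cayley graph are a form of the small-bias set of~\cite{AGHP92}.

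\paragraph*{Correctable \emph{and} testable codes.}
In~\cite{KMRS15}, codes with both properties at once are obtained with $n^{O(1/\log\log n)}$ queries. Here both come together at no extra cost. Multiplicity codes have also been shown to be locally testable~\cite{KST22}, by a considerably longer argument.

\paragraph*{Locally decodable codes.}
Under a systematic encoding, the codes of Theorem~\ref{thm:binary} are locally decodable with the same query complexity. We do not discuss the time needed to locate the message bits inside a codeword.

\paragraph*{Organization of this paper.}
Section~\ref{sec:prelim} fixes the parameters and collects standard facts. Section~\ref{sec:LCC} defines the codes and corrects them, and Section~\ref{sec:LTC} tests them. Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\log$ denotes $\log_2$, and $m$ is a sufficiently large integer that indexes the family. Let $M$ be the least power of $2$ with $M\ge m^2$, and put
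\[
s=M^2,\qquad q=M^{4m},\qquad k=(1-2/M)\,q,\qquad n=q^m .
\]
Thus $s^m=q^{1/2}$, $M^m=q^{1/4}$, and $M$ divides $k$. Since $\log n=4m^2\log M$ and $\log\log n\ge\log M$,
\[
\log q\le 2\sqrt{\log n\log\log n}.
\]
It therefore suffices to bound the query complexities, running times and bit lengths of symbols by $\poly(q)$.

Let $\F\subset\K$ be the fields with $q$ and $q^2$ elements. They have characteristic~$2$ and can be constructed by exhaustive search in time $\poly(q)$. We identify the $n$ coordinates of a word with the points of $\F^m$.

\subsection{Error correcting codes}

We write $\dist(u,w)$ for the fraction of coordinates where two words differ, and $\dist(u,C)$ for its minimum over $w\in C$. The \textsf{rate} of $C\subseteq\Sigma^N$ is $\log|C|/(N\log|\Sigma|)$. Its \textsf{relative distance} is the least distance between distinct codewords. Our alphabets are vector spaces and our codes are subspaces. A family is \textsf{explicit} if bases of its codes, and hence encoding maps, can be computed in polynomial time.

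\begin{fact}\label{fact:poly}
Every function from $\F^j$ to a $\K$-vector space is given by a unique polynomial whose individual degrees are below $q$.
\begin{enumerate}
\item These degrees are all below $k$ if and only if the function has degree below $k$ on every axis-parallel line.
\item If they are all at most $(1-\gamma)q$, then the function is either identically zero or nonzero on at least a $\gamma^j$ fraction of $\F^j$.
\end{enumerate}
\end{fact}

The first item follows from uniqueness, applied to the coefficient of each power of one variable. The second follows by induction on $j$. Here are the two results that we quote.

\begin{fact}[Reed-Solomon decoding~\cite{WB86}]\label{fact:RS}
A polynomial in $\K[Z]$ of degree below $d$ can be recovered in time $\poly(q)$ from its values on $\K$, if at most $(q^2-d)/2$ of them are wrong. By working coordinatewise, the same holds when the coefficients lie in a $\K$-vector space of dimension $\poly(q)$.
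\end{fact}

\begin{fact}[Good binary codes~\cite{For66,Jus72}]\label{fact:inner}
For each $r'<1$ there is $\delta'>0$ such that, for all large $N$, some binary linear code of dimension $N$ and rate at least $r'$ can be constructed, encoded, and decoded from a $\delta'$ fraction of errors in time $\poly(N)$.
\end{fact}

\subsection{Locally-correctable codes}

\begin{definition}
A \textsf{local corrector} for $C\subseteq\Sigma^N$ from a $\tau$ fraction of errors is a randomized algorithm that receives a coordinate $i$ and oracle access to a word $u$. Whenever $c\in C$ and $\dist(u,c)\le\tau$, it must output $c_i$ with probability at least $2/3$.
\end{definition}

A majority vote over $O(\log(1/\varepsilon))$ runs reduces the failure probability to $\varepsilon$. A code with such a corrector has relative distance at least $2\tau-2/N$, because no word can be within distance $\tau$ of two codewords. All our algorithms are uniform in $m$, and their running time bounds their query complexity.

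\subsection{Locally-testable codes}

\begin{definition}
A \textsf{local tester} for $C\subseteq\Sigma^N$ with \textsf{soundness} $\kappa\in(0,1]$ is a randomized algorithm that queries a word $u$ non-adaptively. It always accepts if $u\in C$, and it rejects every $u$ with probability at least $\kappa\cdot\dist(u,C)$. As in~\cite{KMRS15}, the term \textsf{locally testable} refers to soundness~$1$.
\end{definition}

\begin{fact}\label{fact:boost}
Suppose that $N\ge2$ and that some coordinate of $C\subseteq\Sigma^N$ takes every value in $\Sigma$. Then $\lceil2\kappa^{-1}\ln N\rceil$ repetitions turn soundness $\kappa$ into soundness $1$.
\end{fact}

\begin{proof}
Every word is at some distance $\varepsilon\le1-1/N$ from $C$, and is then rejected with probability at least $1-N^{-2\varepsilon}$. This concave function of $\varepsilon$ is at least $\varepsilon$ at both ends of $[0,1-1/N]$, hence throughout.
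\end{proof}

\subsection{A sampler}

Fix a bijection $z\mapsto(z_1,z_2)$ from $\K$ to $\F^2$, and let
\[
g_z=z_1\cdot(1,z_2,z_2^2,\dots,z_2^{m-1})\in\F^m .
\]

\begin{lemma}\label{lem:sampler}
Let $B\subseteq\F^m$ have density $\beta$. Then $\Pr_{z\in\K}[x+g_z\in B]<\beta+1/m$ for all but an $m^4/q^2$ fraction of the points $x$.
\end{lemma}

\begin{proof}
Consider the operator that sends $f:\F^m\to\mathbb{R}$ to $x\mapsto\E_z f(x+g_z)$. The character $(-1)^{\Tr\langle\xi,x\rangle}$ is an eigenvector. Averaging over $z_1$ first shows that its eigenvalue is $\Pr_{z_2}[\sum_i\xi_iz_2^{i-1}=0]$, which is at most $m/q$ for $\xi\ne0$. By Parseval's identity, the function $x\mapsto\Pr_z[x+g_z\in B]$, whose mean is $\beta$, has variance at most $(m/q)^2$. Now apply Chebyshev's inequality.
\end{proof}

\section{LCCs with sub-polynomial query complexity}\label{sec:LCC}

This section proves all of Theorems~\ref{thm:binary} and~\ref{thm:singleton} except testability.

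\begin{theorem}[Main LCC theorem]\label{thm:LCC}
Fix $r\in(0,1)$. For all large $m$ there is an explicit $\K$-linear code $C$ of length $n$, with symbols of $\poly(q)$ bits, rate at least $r$, and relative distance at least $1-r-O(1/m)$. It has a local corrector from a $(1-r)/2-O(1/m)$ fraction of errors that runs in time $\poly(q)$.
\end{theorem}

We derive it from two lemmas, an amplifier and a base code. Let $\Lambda$ be the space of polynomials in $\K[Y_1,\dots,Y_m]$ with individual degrees below $s$. Its dimension is $s^m=q^{1/2}$. Let $\Sigma=\Lambda^{\K}$. For $1\le d\le q^2$, define a map $\mathsf{Enc}$ that takes $d$ words $w_0,\dots,w_{d-1}:\F^m\to\Lambda$ to the word $\F^m\to\Sigma$ given by
\begin{equation}\label{eq:enc}
\mathsf{Enc}(w_0,\dots,w_{d-1})(x)=\Big(\sum_{j<d}z^j\,w_j(x+g_z)\Big)_{z\in\K}.
\end{equation}

\begin{lemma}\label{lem:amplify}
Let $W\subseteq\Lambda^n$ be a $\K$-linear code of rate $r_W$ that is locally correctable from an $m^4/q^2$ fraction of errors in time $\poly(q)$. Then $\mathsf{Enc}(W^d)$ is $\K$-linear, has rate $r_W\cdot d/q^2$, and is locally correctable in time $\poly(q)$ from a fraction $\tau=\frac12(1-d/q^2)-\frac1m$ of errors.
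\end{lemma}

\begin{lemma}\label{lem:base}
There is an explicit $\K$-linear code $W\subseteq\Lambda^n$ of rate at least $1-4/m$ that is locally correctable from an $m^4/q^2$ fraction of errors in time $\poly(q)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LCC}]
Take $W$ from Lemma~\ref{lem:base}, set $d=\lceil(r+4/m)q^2\rceil$, and let $C=\mathsf{Enc}(W^d)$. By Lemma~\ref{lem:amplify}, the rate is at least $(1-4/m)(r+4/m)\ge r$, and the correction radius is $\tau=(1-r)/2-O(1/m)$. The relative distance is at least $2\tau-2/n$. A basis of $W$ gives a basis of $C$ through~\eqref{eq:enc}.
\end{proof}

\paragraph*{The binary codes.}
Take $C$ with $\sqrt r$ in place of $r$. For large $m$ it is correctable from a fraction $\tau_0=(1-\sqrt r)/3$ of errors. Encode each of its symbols by the code of Fact~\ref{fact:inner} with $r'=\sqrt r$. The result $C'$ is an explicit binary linear code of rate at least $r$, whose length lies between $n$ and $n\cdot\poly(q)$.

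Let $\delta=\tau_0\delta'$. If at most a $\delta$ fraction of the bits are wrong, then at most a $\tau_0$ fraction of the blocks decode incorrectly. So we can run the corrector of $C$ on the decoded blocks and re-encode its answer. This corrects $C'$ from a $\delta$ fraction of errors in time $\poly(q)$. In particular, $C'$ has relative distance at least $\delta$ for large $m$.

\subsection{Proof of Lemma~\ref{lem:amplify}}

For a word $u:\F^m\to\Sigma$, call $\big(u(x+g_z)_z\big)_{z\in\K}$ the \textsf{column} of $u$ at $x$. Since $g_z+g_z=0$, the column of $c=\mathsf{Enc}(w_0,\dots,w_{d-1})$ at $x$ is the list of values of the polynomial $\sum_{j<d}w_j(x)Z^j$. Hence the linear map $\mathsf{Enc}$ is injective, which gives the rate.

Now let $w_0,\dots,w_{d-1}\in W$, and let $\dist(u,c)\le\tau$. Apply Lemma~\ref{lem:sampler} to the set of corrupted coordinates. All but an $m^4/q^2$ fraction of the columns of $u$ have at most $(\tau+1/m)q^2=(q^2-d)/2$ wrong entries.

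Let $\sum_j\tilde w_j(x)Z^j$ be the output of the decoder of Fact~\ref{fact:RS} on the column of $u$ at $x$, or zero if it fails. Then $\dist(\tilde w_j,w_j)\le m^4/q^2$ for every $j$, and a query to $\tilde w_j$ can be answered in time $\poly(q)$. Running the corrector of $W$ on $\tilde w_j$, with repetition, we recover any symbol of $w_j$ with failure probability at most $1/(3q^4)$. By~\eqref{eq:enc}, the symbol $c(x)$ is computed from at most $q^4$ such symbols, so a union bound finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:base}}

\subsubsection{The construction of $W$}

For a word $w:\F^m\to\Lambda$, write $w(x,y)$ for the value of the polynomial $w(x)$ at $y$. The code $W$ consists of the words that satisfy two conditions:
\begin{itemize}
\item[(A)] $w$ has degree below $k$ on every axis-parallel line.
\item[(P)] $\sum_{t\in\F}w(x+ty,y)=0$ for all $x,y\in\F^m$.
\end{itemize}
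These amount to $\poly(n)$ linear equations over $\K$, so Gaussian elimination finds a basis of $W$ in polynomial time. Condition (A) is needed only for testing. By Fact~\ref{fact:poly}, the words that satisfy it correspond bijectively to the polynomials $f(X,Y)$ over $\K$ with degree below $k$ in each $X_i$ and below $s$ in each $Y_i$.

\subsubsection{Local correctability}

Fix a set $S\subseteq\F$ of size $s$ that contains $0$. An element of $\Lambda$ is determined by its values on any grid $v+S^m$. For $y$ in this grid, let $I_{v,y}\in\Lambda$ be the polynomial that is $1$ at $y$ and $0$ on the rest of the grid. Define
\begin{equation}\label{eq:R}
R_vw(x)=\sum_{y\in v+S^m}\Big(\sum_{t\ne0}w(x+ty,y)\Big)\,I_{v,y}.
\end{equation}
If $w\in W$, then by (P) the inner sum equals $w(x,y)$, and so $R_vw=w$.

The corrector, given $x$ and a word $u$, outputs $R_vu(x)$ for a uniformly random $v\in\F^m$. It makes fewer than $q\cdot s^m=q^{3/2}$ queries, and each of them is uniformly distributed. With an $m^4/q^2$ fraction of errors, it therefore meets an error with probability at most $m^4/q^{1/2}\le1/3$.

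\subsubsection{The rate}

Write $[T^e]$ for the coefficient of $T^e$, and consider the polynomials
\[
f_{a,b,e}(X,Y)=Y^b\cdot[T^e]\prod_{i=1}^m(X_i+TY_i)^{a_i},
\]
where
\[
a\in\{0,\dots,k-1\}^m,\quad a_1\equiv-1\pmod M,\quad b\in\{0,\dots,s-M\}^m,\quad m\le e<M .
\]
They have degree below $k$ in each $X_i$ and below $s$ in each $Y_i$, so they define words that satisfy (A).

\paragraph*{They satisfy (P).}
Fix $x,y\in\F^m$, and let $h(T)=\prod_i(x_i+Ty_i)^{a_i}$, which has degree below $mq$. Then
\[
\sum_{t\in\F}f_{a,b,e}(x+ty,y)=y^b\cdot[T^e]H(T),\qquad\text{where }H(T)=\sum_{t\in\F}h(T+t).
\]
The polynomial $H$ is invariant under translation by $\F$. Every such polynomial is a polynomial in $T^q-T$: indeed $H-H(0)$ vanishes on $\F$, its quotient by $T^q-T$ is again invariant, and we can induct on the degree. So $H(T)=G(T^q-T)$ with $\deg G<m$. Modulo $T^q$ this equals $G(-T)$. As $m\le e<q$, we get $[T^e]H=0$.

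\paragraph*{They are linearly independent.}
Order monomials lexicographically, with $Y_1$ first. The term of $f_{a,b,e}$ of highest degree in $Y_1$ is
\[
\binom{a_1}{e}X^aY^b\,(Y_1/X_1)^e .
\]
In characteristic $2$, the polynomial $(1+T)^{a_1+1}$ is a power of $(1+T)^M=1+T^M$. Hence $(1+T)^{a_1}\equiv1+T+\dots+T^{M-1}\pmod{T^M}$, and the binomial coefficient is nonzero. The exponent of $X_1$ in this term is $-1-e$ modulo $M$, so the term determines $e$, and then also $a$ and $b$. The leading monomials are thus distinct, which proves independence.

\medskip
There are at least $(k^m/M)(s-M)^m(M-m)$ triples $(a,b,e)$, while $\Lambda^n$ has dimension $q^ms^m$. The rate of $W$ is therefore at least
\[
\Big(1-\frac2M\Big)^m\Big(1-\frac1M\Big)^m\Big(1-\frac mM\Big)\ge1-\frac{4m}{M}\ge1-\frac4m .
\]
This completes the proof of Lemma~\ref{lem:base}.\qed

\section{LTCs with sub-polynomial query complexity}\label{sec:LTC}

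We now test the same codes, which completes the proofs of Theorems~\ref{thm:binary} and~\ref{thm:singleton}.

\begin{theorem}[Main LTC theorem]\label{thm:LTC}
The codes $C$ and $C'$ of Section~\ref{sec:LCC} are locally testable in time $\poly(q)$.
\end{theorem}

Again there are two lemmas. The first handles both distance amplification and concatenation. Call a map between words \textsf{$L$-local} if each output symbol is computed from at most $L$ prescribed input positions, and each input position is used by at most $L$ output symbols.

\begin{lemma}\label{lem:reencode}
Let $\Phi:\Gamma^N\to\Delta^{N'}$ and $\Psi:\Delta^{N'}\to\Gamma^N$ be $L$-local maps, with $N'\ge N$ and $\Psi\circ\Phi$ the identity. If $V\subseteq\Gamma^N$ has a tester of soundness $\kappa$, then $\Phi(V)$ has a tester of soundness $\kappa/(L+1)$. The new tester runs the old one once, and evaluates $\Psi$ at the queried positions, $\Psi$ at up to $L$ further positions, and $\Phi$ at one position.
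\end{lemma}

\begin{lemma}\label{lem:test}
The code $W$ of Section~\ref{sec:LCC} has a tester of soundness $q^{-4}$ that runs in time $\poly(q)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LTC}]
View $W^d$ as a code of length $n$ over $\Lambda^d$, and test it by testing all $d$ components. The distance of a word from $W^d$ is at most the sum of the distances of its components from $W$. So by Lemma~\ref{lem:test} this tester has soundness $q^{-4}/d\ge q^{-6}$.

The map $\mathsf{Enc}$ is $q^2$-local. It has a $q^2$-local left inverse, which interpolates a polynomial through $d$ fixed entries of each column. Lemma~\ref{lem:reencode} now gives a tester for $C$. A second application, to the blockwise binary encoding and a blockwise linear left inverse, gives a tester for $C'$. Both run in time $\poly(q)$ and have soundness $1/\poly(q)$.

To raise the soundness to exactly $1$ by Fact~\ref{fact:boost}, we need a coordinate that takes every value. A nonzero binary linear code such as $C'$ has one. For $C$ we use the coordinate $0\in\F^m$. By linearity, it suffices to produce there a symbol with a given entry $\lambda\in\Lambda$ at a given $z^*\in\K$, and zeros elsewhere.

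Let $\psi\in\F[X]$ have degree $k-1$ and $k-1$ distinct roots in $\F\setminus\{z_1^*\}$. The word $x\mapsto\psi(x_1)\lambda$ lies in $W$, because a polynomial of degree below $q-1$ sums to zero over $\F$. Only $(q-k+1)q\le d$ elements $z$ have $\psi(z_1)\ne0$. So some $\varphi=\sum_{j<d}\varphi_jZ^j\in\K[Z]$ makes $\varphi(z)\psi(z_1)$ the indicator function of $z^*$. The words $w_j(x)=\varphi_j\psi(x_1)\lambda$ then give the required symbol in~\eqref{eq:enc}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reencode}}

Given $u$, let $w=\Psi(u)$. Run the tester of $V$ on $w$, and also compare $u$ with $\Phi(w)$ at a random coordinate. Every $u\in\Phi(V)$ passes both checks. In general, if $\rho$ is the rejection probability, then
\[
\dist(u,\Phi(V))\le\dist(u,\Phi(w))+L\cdot\dist(w,V)\le\rho+L\rho/\kappa\le(L+1)\rho/\kappa .
\]
The first inequality holds because changing one symbol of $w$ changes at most $L$ symbols of $\Phi(w)$, and $N'\ge N$.\qed

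\subsection{Proof of Lemma~\ref{lem:test}}

Given $w$, the tester picks $x,v\in\F^m$ uniformly and independently. It accepts if $w$ has degree below $k$ on the $m$ axis-parallel lines through $x$, and $R_vw(x)=w(x)$. Codewords always pass.

Let $\rho$ be the probability that $w$ is rejected. We must show that $\dist(w,W)\le q^4\rho$, so we may assume $\rho<q^{-4}$. We will see that the corrector has an almost unanimous answer at \emph{every} point, and that these answers form a codeword close to $w$.

Put $\eta=q^{3/2}\rho$. For every fixed axis-parallel line $\ell$,
\begin{equation}\label{eq:line}
\Pr_v\big[R_vw\text{ has degree below $k$ on }\ell\big]\ge1-\eta .
\end{equation}
Indeed, by~\eqref{eq:R} this event holds whenever $w$ has degree below $k$ on all the translates $\ell+ty$ with $t\neq0$ and $y\in v+S^m$. There are fewer than $q^{3/2}$ of them. Each is a uniformly random line parallel to $\ell$, and so fails with probability at most $\rho$.

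\paragraph*{The vote is almost unanimous.}
Let $p(x)=\Pr_{v,v'}[R_vw(x)\ne R_{v'}w(x)]$, with $v$ and $v'$ independent. Comparing both sides with $w(x)$ gives $\E_xp(x)\le2\rho$.

Let $\ell$ be an axis-parallel line through $x$. If $R_vw$ and $R_{v'}w$ both have degree below $k$ on $\ell$ and differ at $x$, then they differ on at least a $2/M$ fraction of $\ell$. By~\eqref{eq:line} this happens with probability at least $p(x)-2\eta$. Hence $\E_{x'\in\ell}p(x')\ge\frac2M(p(x)-2\eta)$, and it follows that
\[
p(x)+2\eta\le M\cdot\E_{x'\in\ell}\big[p(x')+2\eta\big].
\]
Apply this inequality in each of the $m$ directions in turn. The average on the right becomes an average over all of $\F^m$, so for every $x$,
\[
p(x)\le M^m(2\rho+2\eta)\le4q^{7/4}\rho\le q^2\rho .
\]
Let $c(x)$ be a most likely value of $R_vw(x)$. Its probability is at least the collision probability $1-p(x)$. Therefore
\begin{equation}\label{eq:vote}
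\Pr_v[R_vw(x)\ne c(x)]\le q^2\rho\qquad\text{for every }x .
\end{equation}
In particular, $\dist(w,c)\le\rho+q^2\rho\le2q^2\rho$. It remains to show that $c\in W$.

\paragraph*{The word $c$ satisfies (A).}
Fix an axis-parallel line $\ell$. By~\eqref{eq:line} and~\eqref{eq:vote}, with probability at least $1-\eta-q^3\rho>0$ the word $R_vw$ has degree below $k$ on $\ell$ and agrees with $c$ on all of $\ell$. So $c$ has degree below $k$ on $\ell$.

\paragraph*{The word $c$ satisfies (P).}
Let $\sigma(x,y)=\sum_{t\in\F}c(x+ty,y)$. Since $c$ satisfies (A), this is a polynomial in $2m$ variables with individual degrees below $k+s\le(1-1/M)q$. By Fact~\ref{fact:poly}, it is either identically zero or nonzero on at least an $M^{-2m}=q^{-1/2}$ fraction of the pairs $(x,y)$.

On the other hand, choose $x$ and $v$ uniformly. If $R_vw(x)=w(x)$, then evaluating both sides at the grid point $v$ gives $\sum_tw(x+tv,v)=0$. If moreover $c$ agrees with $w$ at the points $x+tv$, each of which is uniform, then $\sigma(x,v)=0$. Thus
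\[
\Pr[\sigma(x,v)\ne0]\le\rho+q\cdot2q^2\rho<3/q<q^{-1/2},
\]
and $\sigma$ is identically zero. We conclude that $c\in W$ and $\dist(w,W)\le2q^2\rho\le q^4\rho$.\qed

\section{Open Questions}\label{sec:open}

\begin{itemize}
\item For correction, the factor $\sqrt{\log\log n}$ in the exponent comes from the dimension $m^{\Theta(m)}$ of $\Lambda$. Is there a high rate variant of $W$ whose symbols have dimension $2^{O(m)}$?
\item Our tester relies on condition (A). Does the code defined by (P) alone have an equally simple tester?
\end{itemize}

\end{document}
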